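\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbN}{\mathbb N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\ED}{\mathcal{ED}_{\mathrm{fin}}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\rs}{\mathord{\upharpoonright}}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
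\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Reduced products, ultrapowers, and CH]{Reduced products, ultrapowers, and the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Continuum Hypothesis ($\CH$) implies that every reduced product $\prod_n M_n/\Fin$ of countable structures is isomorphic to an ultrapower of a countable structure. We prove the converse. In fact, $\CH$ holds if and only if the ring $\prod_n\Mat_n(\mathbb Q)/\Fin$ is isomorphic to such an ultrapower. We also prove that if any reduced product of countable structures with unstable theory is isomorphic to any ultraproduct, then $\fp=\aleph_1$ and $\fs=\fb=\fd=\fr$. Stability decides which of these reduced products are ultrapowers under Martin's Axiom with $\fc>\aleph_1$, and in the Cohen, random, Sacks, Miller, Laver, and Hechler models. If $\Fin$ is replaced by the $F_\sigma$ ideal $\ED$, then the failure of $\CH$ alone suffices for this conclusion.
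\end{abstract}

There are two familiar ways of turning countable structures into a countably saturated one. One divides their product either by a nonprincipal ultrafilter\footnote{All ultraproducts and ultrapowers in this paper are associated with nonprincipal ultrafilters on $\bbN$, and all languages are countable.} or by the ideal $\Fin$ of finite sets (\cite{JonssonOlin}). The first quotient satisfies \L o\'s's theorem, and the second has the merit of being definable. Under $\CH$ there is no need to choose between them. Both are saturated, and so every reduced product $\prod_n M_n/\Fin$ of countable structures is isomorphic to an ultrapower of a countable structure. Farah used this to explain why the two constructions can be exchanged in the classification of $\mathrm C^*$-algebras (\cite{FarahI}).

What happens when $\CH$ fails? De Bondt, Farah, and Vignati proved that if the theory of the reduced product is stable, then nothing changes (\cite[Corollary~3]{DFV}). For unstable theories, the known results say that the isomorphism can fail to exist. Farah and Shelah proved that $\cP(\bbN)/\Fin$ is not an ultraproduct under the Proper Forcing Axiom, and that it is not an ultraproduct of countable algebras after adding $\fc^+$ Cohen reals (\cite[Theorems~A and~B]{FSII}). They also constructed a forcing extension that handles a large class of unstable theories at once (\cite[Theorem~C]{FSII}), and this was extended to all unstable theories in \cite[Theorem~4.1]{DFV}. Both papers ask \emph{whether the existence of such an isomorphism is equivalent to $\CH$} (\cite[Question~8.1]{FSII} and the end of \cite[\S 4]{DFV}). The difficulty is that one is free to choose the ultrafilter, and when $\CH$ fails a countable unstable structure has $2^{\fc}$ nonisomorphic ultrapowers to choose from (\cite{FSdichotomy}).

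Our first main result gives a positive answer for a concrete reduced product and ultrapowers of countable structures.

\begin{thm}\label{T.main}
Let $K$ be a countably infinite field. The following are equivalent.
\begin{enumerate}
\item\label{main.1} The Continuum Hypothesis.
\item\label{main.2} Every reduced product $\prod_n M_n/\Fin$ of countable structures is isomorphic to an ultrapower of a countable structure.
\item\label{main.3} The ring $\prod_n\Mat_n(K)/\Fin$ is isomorphic to an ultrapower of a countable ring.
\end{enumerate}
\end{thm}

This should be compared with Keisler's theorem that elementarily equivalent structures have isomorphic ultrapowers. For structures of cardinality at most $\fc$ it is equivalent to $\CH$ by a result of Golshani and Shelah (\cite{GS}), but for countable structures it already follows from Martin's Axiom (see \cite{Goto}). In Theorem~\ref{T.main} all structures being multiplied are countable.

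Our second result applies to every unstable theory and to ultraproducts of structures of any size. The cardinals that appear in it, and $\lambda$-sets, are recalled in \S\ref{S.cardinals}.

\begin{thm}\label{T.cardinals}
Suppose that $M_n$, for $n\in\bbN$, are countable structures, that the theory of $M=\prod_n M_n/\Fin$ is unstable, and that $M$ is isomorphic to an ultraproduct. Then the following hold.
\begin{enumerate}
\item\label{card.1} $\fs=\fb=\fd=\fr$.
\item\label{card.2} $\fp=\aleph_1$.
\item\label{card.3} If $\fb<\fc$, then there is a $\lambda$-set of cardinality $\fb^+$.
\end{enumerate}
\end{thm}

\begin{coro}\label{C.models}
Assume Martin's Axiom and $\fc>\aleph_1$, or work in the Cohen, random, Sacks, Miller, Laver, or Hechler model. Then a reduced product $\prod_n M_n/\Fin$ of countable structures is isomorphic to an ultrapower if and only if its theory is stable.
\end{coro}

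This contains \cite[Theorem~A]{FSII} and \cite[Theorem~4.1]{DFV}\footnote{For structures that are not countable, use Theorem~\ref{T.cardinals}\eqref{card.1}, whose proof does not use countability.}, and no special forcing is needed. It also covers the Sacks model, to which the proof of \cite[Theorem~B]{FSII} does not apply.

The results of \cite{DFV} on saturation hold for all $F_\sigma$ ideals, and the question makes sense for each of them. For the eventually different ideal $\ED$ (see \S\ref{S.ED}) we can answer it for all theories.

\begin{thm}\label{T.ED}
Suppose that $M=\prod_n M_n/\ED$, where each $M_n$ has cardinality at most $\fc$. Then $M$ is isomorphic to an ultrapower if and only if its theory is stable or $\CH$ holds.
\end{thm}

For $\Fin$ our answer is not complete. Theorem~\ref{T.main} does not apply to every unstable reduced product, and it does not treat ultrapowers of uncountable structures. In particular, we do not know whether $\cP(\bbN)/\Fin$ can be an ultrapower when $\CH$ fails (see \S\ref{S.concluding}).

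The proofs play the two presentations of one structure against each other. A Boolean algebra that is an ultraproduct has many atomic subalgebras onto which it projects. A Boolean algebra that is a reduced product contains Luzin gaps, and we use a variant of the perfect Luzin gaps of \cite{Todorcevic}. If the algebra is both, then such a gap can be arranged so that one of its sides consists of atoms of one of these subalgebras. The projection then makes the gap much easier to fill, because it suffices to find an element that \emph{meets} these atoms and avoids the other side (Lemma~\ref{L.key}). In Theorem~\ref{T.main} we obtain such an element from a covering argument that Shelah used to construct nonisomorphic ultrapowers (\cite{Vive}; see also \cite[\S 4]{Goto}).

\section{Preliminaries}

This section fixes the notation and collects the known results that we use.

\subsection{Notational conventions}
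The letter $\cU$ denotes a nonprincipal ultrafilter on $\bbN$. We will deal with structures that are at the same time a reduced product and an ultraproduct. An element $y$ of such a structure has two kinds of representing sequences, and we fix one of each kind. The one in the reduced product is written $(y(n))_n$, and the one in the ultraproduct is written $(y[k])_k$.

If $B_n$ are Boolean algebras and $y\in\prod_n B_n/\cI$, then
\[
\supp(y)=\{n\mid y(n)\neq 0\}.
\]
For a set of indices $X$, by $[X]$ we denote the element represented by the sequence that equals $1$ on $X$ and $0$ elsewhere.

\subsection{Reduced products}
The class of \emph{$h$-formulas} is generated from the atomic formulas by conjunction, both quantifiers, and the operation that sends $\varphi$ and $\psi$ to $\exists\bar x\,\varphi\wedge\forall\bar x\,(\varphi\rightarrow\psi)$. The following is due to Palyutin (\cite{Palyutin}); see \cite[Theorem~2.2, Lemma~2.4, and Theorem~2.10]{DFV}.

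\begin{theorem}\label{T.Palyutin}
Let $\cI$ be an ideal on a set $I$ and let $M=\prod_n M_n/\cI$.
\begin{enumerate}
\item If $\varphi$ is an $h$-formula, then $M\models\varphi(\bar a)$ if and only if the set $\{n\mid M_n\models\neg\varphi(\bar a(n))\}$ belongs to $\cI$.
\item If $\cP(I)/\cI$ is atomless and the theory of $M$ is unstable, then there are an $h$-formula $\varphi(\bar x,\bar y)$ and tuples $\bar a$ and $\bar b$ such that the sets $\varphi(M,\bar a)$ and $\varphi(M,\bar b)$ are distinct but not disjoint.
\end{enumerate}
\end{theorem}

The next theorem provides the positive direction in all of our results.

\begin{theorem}\label{T.positive}
Let $\cI\supseteq\Fin$ be an $F_\sigma$ ideal on a countable set, and let $M=\prod_n M_n/\cI$, where $|M_n|\leq\fc$ for all $n$. If $\CH$ holds or the theory of $M$ is stable, then $M\cong N^{\bbN}/\cU$ for every countable $N\equiv M$ and every~$\cU$.
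\end{theorem}

\begin{proof}
We may assume that $M$ is infinite. Both structures have cardinality at most $\fc$ and are $\fc$-saturated. For $M$ this is \cite[Theorems~5.2 and~7.1]{DFV}. For the ultrapower it is countable saturation if $\CH$ holds, and \cite[Theorem~5.6]{FHS} if the theory is stable. Elementarily equivalent saturated structures of the same cardinality are isomorphic.
\end{proof}

\subsection{Cardinal characteristics}\label{S.cardinals}
We follow \cite{Blass}. The cardinals $\fb$ and $\fd$ are the least sizes of an unbounded and of a cofinal subset of $(\bbN^\bbN,\leq^*)$. A set $X\subseteq\bbN$ \emph{splits} $Y\subseteq\bbN$ if $Y\cap X$ and $Y\setminus X$ are both infinite. The least size of a family such that every infinite set is split by one of its members is $\fs$. The least size of a family of infinite sets such that no single set splits all of them is $\fr$. The least size of a family of subsets of $\bbN$ with infinite finite intersections and no infinite pseudo-intersection is $\fp$. One has $\aleph_1\leq\fp\leq\fb\leq\fd$, $\fs\leq\fd$, and $\fb\leq\fr$.

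The following is Solovay's lemma (\cite[Theorem~II.2.15]{Kunen}) combined with Bell's theorem (\cite{Bell}).

\begin{lemma}\label{L.Solovay}
Suppose that $\mathcal A$ and $\mathcal B$ are families of fewer than $\fp$ subsets of a countable set, and that every member of $\mathcal B$ is infinite and has finite intersection with every member of $\mathcal A$. Then some set has finite intersection with every member of $\mathcal A$ and infinite intersection with every member of $\mathcal B$. \qed
\end{lemma}

A subset $Y$ of a Polish space is a \emph{$\lambda$-set} if every countable subset of $Y$ is relatively $G_\delta$ in $Y$. Every $\lambda$-set is perfectly meager (see \cite{MillerSpecial}).

\subsection{Ultraproducts}\label{S.ultraproducts}
Let $\bbN^*=\bbN^\bbN/\cU$. Its elements outside $\bbN$ are called \emph{infinite}. By $\kappa$ we always denote the least size of a coinitial set of infinite elements of $\bbN^*$ (this cardinal was studied in \cite{Canjar}). Thus any fewer than $\kappa$ infinite elements have an infinite lower bound.

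A sequence $(a_m)_{m\in\bbN}$ in an ultraproduct extends to a family $(a_i)_{i\in\bbN^*}$ by $a_i[k]=a_{i[k]}[k]$.

Suppose that $\Theta_k\subseteq\bbN$, for $k\in\bbN$, are such that $\{k\mid m\in\Theta_k\}\in\cU$ for every $m$. Let $i_0[k]$ be the largest $m\leq k$ such that $\{0,\dots,m\}\subseteq\Theta_k$, or $0$ if there is none. Then $i_0$ is infinite, and every $i\leq i_0$ satisfies $\{0,\dots,i[k]\}\subseteq\Theta_k$ for $\cU$-many $k$. We refer to this as \emph{overspill}. In particular, a first-order formula with parameters that holds of every $a_m$ holds of $a_i$ for all small enough infinite~$i$.

Now let $D=\prod_k C_k/\cU$ be an ultraproduct of Boolean algebras. A subalgebra $F=\prod_k F_k/\cU$, where each $F_k$ is a finite subalgebra of $C_k$, is called \emph{hyperfinite}. For every $y\in D$ there is a least element of $F$ above $y$, computed coordinatewise. We denote it $y^+$. If $p$ is an atom of $F$, then
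\begin{equation}\label{Eq.atom}
p\leq y^+\quad\text{if and only if}\quad p\wedge y\neq 0.
\end{equation}

\section{Boolean algebras in unstable reduced products}

In this section we reduce Theorems~\ref{T.cardinals} and~\ref{T.ED} to the case of Boolean algebras.

Let $P$ be a poset with a least element $0$ and a greatest element. An element $e\in P$ is \emph{central} if there is $e'\in P$ such that the following hold.
\begin{enumerate}
\item[(a)] The meets $x\wedge e$ and $x\wedge e'$ exist for all $x$.
\item[(b)] If $x\wedge e\leq y$ and $x\wedge e'\leq y$, then $x\leq y$.
\item[(c)] For all $u\leq e$ and $v\leq e'$ there is $x$ with $x\wedge e=u$ and $x\wedge e'=v$.
\end{enumerate}
This says that $x\mapsto(x\wedge e,x\wedge e')$ is an isomorphism of $P$ onto $[0,e]\times[0,e']$. By a theorem of Birkhoff (\cite[Chapter~III, \S 8]{Birkhoff}), the central elements with the induced order form a Boolean algebra $Z(P)$. It contains the least and the greatest element of $P$.

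\begin{lemma}\label{L.BA}
Suppose that $\cP(I)/\cI$ is atomless, that $M=\prod_{n\in I}M_n/\cI$ has unstable theory, and that $M\cong\prod_k N_k/\cU$. Then there are a set $A\notin\cI$, Boolean algebras $B_n$ with $0\neq 1$ for $n\in A$, and Boolean algebras $C_k$ such that
\[
\prod_{n\in A}B_n/\cI\cong\prod_k C_k/\cU.
\]
If $M_n$ is countable, then so is $B_n$.
\end{lemma}

\begin{proof}
Take $\varphi$, $\bar a$, and $\bar b$ as in Theorem~\ref{T.Palyutin}. We may assume that $\varphi(M,\bar b)\not\subseteq\varphi(M,\bar a)$. Let $\psi(\bar x,\bar y)$ be $\varphi(\bar x,\bar y)\wedge\varphi(\bar x,\bar b)$, and write $\bar y\preceq\bar z$ for the $h$-formula
\[
\exists\bar x\,\psi(\bar x,\bar y)\wedge\forall\bar x\,(\psi(\bar x,\bar y)\rightarrow\psi(\bar x,\bar z)).
\]
This is a preorder on $\{\bar y\mid\bar a\preceq\bar y\}$. Let $P$ be the associated poset. Its least element is the class of $\bar a$, its greatest element is the class of $\bar b$, and the two are distinct. For all $n$ outside a set in $\cI$, the same definition with parameters $\bar a(n)$ and $\bar b(n)$ gives a bounded poset $P_n$ in $M_n$. By Theorem~\ref{T.Palyutin} we have $P\cong\prod_n P_n/\cI$. In particular the set $A=\{n\mid |P_n|>1\}$ is not in~$\cI$.

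The relation $u=x\wedge e$ and the conditions (a)--(c) are built from atomic formulas using conjunctions, quantifiers, and universally quantified implications. In each of these implications the antecedent holds when all the quantified variables equal $0$. In bounded posets, centrality is therefore expressed by an $h$-formula. Hence $Z(P)\cong\prod_{n\in A}Z(P_n)/\cI$, and we let $B_n=Z(P_n)$.

Finally, $Z(P)$ is interpreted in $M$ with parameters. By \L o\'s's theorem, the same formulas interpret a Boolean algebra $C_k$ in $N_k$ for $\cU$-many $k$, and $Z(P)\cong\prod_k C_k/\cU$.
\end{proof}

\section{Scales}\label{S.scales}

In this section and the next, $B_n$ are Boolean algebras with $0\neq 1$, and we assume that
\begin{equation}\label{Eq.D}
D=\prod_n B_n/\cI=\prod_k C_k/\cU,
\end{equation}
the two sides being identified by an isomorphism. The first lemma uses only the ultraproduct.

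\begin{lemma}\label{L.orthogonal}
Let $c_m$, for $m\in\bbN$, be elements of $D$, and let
\[
c^\perp=\{y\in D\mid y\wedge c_m=0\text{ for all }m\}.
\]
Every subset of $c^\perp$ of size less than $\kappa$ has an upper bound in $c^\perp$, and $c^\perp$ has a cofinal subset of size at most $\kappa$.
\end{lemma}

\begin{proof}
Define $d_m$ by $d_m[k]=\bigvee_{l<m}c_l[k]$. The extended family $(d_i)_{i\in\bbN^*}$ is increasing, and $\neg d_i\in c^\perp$ for every infinite $i$. If $y\in c^\perp$, then $y\leq\neg d_m$ for all $m\in\bbN$. By overspill, $y\leq\neg d_i$ for all small enough infinite $i$. Both assertions now follow from the definition of $\kappa$.
\end{proof}

From here until the end of \S\ref{S.matrices} we take $\cI=\Fin$. The first half of the next proof is Rothberger's familiar description of the gaps with one countable side.

\begin{proposition}\label{P.scale}
We have $\fs=\fb=\fd=\fr=\kappa$.
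\end{proposition}

\begin{proof}
Identify the index set with $\bbN^2$, and let $c_m=[\{m\}\times\bbN]$. For $f\in\bbN^\bbN$ let $y_f=[\{(m,l)\mid l<f(m)\}]$. These elements are cofinal in $c^\perp$, and $y_f\leq y_g$ if and only if $f\leq^* g$. Lemma~\ref{L.orthogonal} gives $\kappa\leq\fb\leq\fd\leq\kappa$.

For every $m$, the element $c_m$ is nonzero and disjoint from all $c_l$ with $l<m$. By overspill, $c_i$ is a nonzero element of $c^\perp$ for all small enough infinite $i$. For such $i$ the set $\supp(c_i)$ is infinite and has finite columns. Its projection $X_i$ to the first coordinate is therefore infinite.

Fix $X\subseteq\bbN$. Every $c_m$ lies below $[X\times\bbN]$ or below its complement. By overspill the same holds for $c_i$ whenever $i$ is infinite and small enough, and then $X$ does not split $X_i$. Letting $i$ range over a coinitial set gives $\fr\leq\kappa$. Choosing one $i$ that works for fewer than $\kappa$ given sets $X$ gives $\kappa\leq\fs$. Since $\fs\leq\fd$ and $\fb\leq\fr$, this completes the proof.
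\end{proof}

Together with Lemma~\ref{L.BA}, this proves Theorem~\ref{T.cardinals}\eqref{card.1}. It also yields a pigeonhole principle that we will use several times.

\begin{corollary}\label{C.pigeonhole}
Let $Z$ be a set whose cardinality $\theta$ is regular, uncountable, and different from $\kappa$.
\begin{enumerate}
\item If $h_x\in\bbN^\bbN$ for $x\in Z$, then there are $h\in\bbN^\bbN$ and $l_0\in\bbN$ such that $\theta$ many $x$ satisfy $h_x(l)\leq h(l)$ for all $l\geq l_0$.
\item If $i_x\in\bbN^*$ is infinite for $x\in Z$, then there is an infinite $i$ such that $\theta$ many $x$ satisfy $i\leq i_x$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\theta<\kappa=\fb$, then the whole family is bounded. If $\theta>\kappa=\fd$, then one member of a cofinal (or coinitial) set of size $\kappa$ works for $\theta$ many $x$. In (1) we then fix $l_0$, using that $\theta$ has uncountable cofinality.
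\end{proof}

\section{A gap made of atoms}\label{S.gap}

We continue to assume \eqref{Eq.D}, with $\cI=\Fin$ and index set $\bbN$. Fix a function $\nu\colon\bbN\to 2^\bbN$ such that every $s\in 2^{<\bbN}$ is an initial segment of $\nu(n)$ for infinitely many $n$, and let
\[
u_s=[\{n\mid s\subseteq\nu(n)\}].
\]
We say that $y\in D$ \emph{converges to} $x\in 2^\bbN$ if $y\leq u_{x\rs m}$ for all $m$. This means that $\nu(n)$ tends to $x$ as $n$ tends to infinity in $\supp(y)$. Elements that converge to distinct points are disjoint.

For $i\in\bbN^*$ let $F_i$ be the hyperfinite subalgebra of $D$ whose $k$-th factor is generated by the elements $u_s[k]$ with $|s|\leq i[k]$. For $x\in 2^\bbN$ define $p_{x,i}\in F_i$ by
\[
p_{x,i}[k]=u_{x\rs i[k]}[k].
\]
Call $i$ \emph{admissible} if it is infinite and the following holds for $\cU$-many $k$: the elements $u_s[k]$ with $|s|\leq i[k]$ are nonzero, $u_\emptyset[k]=1$, and $u_s[k]$ is the disjoint join of $u_{s0}[k]$ and $u_{s1}[k]$ whenever $|s|<i[k]$. By overspill, all small enough infinite $i$ are admissible. If $i$ is admissible, then $F_i$ contains every $u_s$, and $p_{x,i}$ is an atom of $F_i$ that converges to~$x$.

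\begin{definition}\label{D.control}
Suppose that $0\neq p\leq e$ and that $e$ converges to $x$. A strictly increasing $f\in\bbN^\bbN$ \emph{controls} the pair $(p,e)$ if the following hold for every $m$, where $I_m=[f(m),f(m+1))$.
\begin{enumerate}
\item[(C1)] The set $\supp(p)$ meets $I_m$.
\item[(C2)] If $n\in I_m$ belongs to $\supp(p)\cup\supp(e)$, then $\nu(n)$ and $x$ agree below $m+1$.
\end{enumerate}
We say that $f$ controls $p$ if it controls $(p,p)$.
\end{definition}

\begin{lemma}\label{L.control}
Let $Z\subseteq 2^\bbN$ have regular uncountable cardinality $\theta\neq\kappa$. Suppose that $0\neq p_x\leq e_x$ and that $e_x$ converges to $x$, for all $x\in Z$. Then a single function controls $(p_x,e_x)$ for $\theta$ many $x\in Z$.
\end{lemma}

\begin{proof}
Choose $h_x(l)>l$ so large that $\supp(p_x)$ meets $[l,h_x(l))$, and that $\nu(n)$ agrees with $x$ below $l+1$ for all $n\geq h_x(l)$ in $\supp(p_x)\cup\supp(e_x)$. Take $h$ and $l_0$ as in Corollary~\ref{C.pigeonhole}, and let $f(0)=h(l_0)$ and $f(m+1)=h(f(m))$.

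Suppose that $h_x(l)\leq h(l)$ for all $l\geq l_0$. Then $f$ is strictly increasing and $f(m)>l_0$ for all $m$, so (C1) holds. Also $f(m)=h(l)$ for some $l\geq\max(m,l_0)$, so (C2) holds.
\end{proof}

The following lemma is the heart of the paper.

\begin{lemma}\label{L.key}
Let $i$ be admissible and write $p_x=p_{x,i}$. Suppose that $Z\subseteq 2^\bbN$ and that $f$ controls $p_x$ for all $x\in Z$. Then there are elements $e_x\geq p_x$ converging to $x$, for $x\in Z$, such that for every $y\in D$ the set
\[
\{x\in Z\mid 0\neq y\wedge e_x\leq p_x\}
\]
is countable.
\end{lemma}

\begin{proof}
With $I_m$ as in Definition~\ref{D.control}, let
\[
W_x=\bigcup_m\{n\in I_m\mid \nu(n)\rs m=x\rs m\}.
\]
Then $[W_x]$ converges to $x$, and $p_x\leq[W_x]$ by (C2). Let $e_x=[W_x]^+$, computed in $F_i$. Since all $u_s$ belong to $F_i$, the element $e_x$ also converges to~$x$.

Suppose that $0\neq y\wedge e_x\leq p_x$ for all $x$ in an uncountable set $S\subseteq Z$, and let $z=y^+$. Fix $x\in S$. Since $y$ meets the atom $p_x$, by \eqref{Eq.atom} we have $p_x\leq z$. Since $y$ lies below the element $p_x\vee\neg e_x$ of $F_i$, so does $z$. Hence $z\wedge[W_x]\leq p_x$.

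Each of these two inequalities holds in all but finitely many coordinates of the reduced product. After shrinking $S$, there is therefore $m_0$ such that for all $x\in S$ and all $n\geq f(m_0)$ we have
\begin{equation}\label{Eq.separate}
p_x(n)\leq z(n),\qquad\text{and}\qquad z(n)\leq p_x(n)\ \text{ if }n\in W_x.
\end{equation}
As $S$ is uncountable, it has distinct elements $x$ and $x'$ whose first difference is at some $m\geq m_0$. By (C1) there is $n\in I_m$ with $p_{x'}(n)\neq 0$, and so $z(n)\neq 0$ by \eqref{Eq.separate}.

By (C2), $\nu(n)$ agrees with $x'$ below $m+1$. It therefore agrees with $x$ below $m$ but not at $m$. The first fact gives $n\in W_x$, and the second gives $p_x(n)=0$ by (C2). Now \eqref{Eq.separate} implies $z(n)=0$, a contradiction.
\end{proof}

\subsection{The proof of Theorem~\ref{T.cardinals}}

\begin{proof}[Proof of Theorem~\ref{T.cardinals}]
By Lemma~\ref{L.BA} we may assume \eqref{Eq.D} with all $B_n$ countable. Part \eqref{card.1} is Proposition~\ref{P.scale}. Fix an admissible $i$ and write $p_x=p_{x,i}$.

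\eqref{card.2} Suppose that $\fp>\aleph_1$. Then $\kappa=\fb>\aleph_1$. By Lemma~\ref{L.control}, one function controls $p_x$ for all $x$ in a set $Z$ of size $\aleph_1$. Take $e_x$ as in Lemma~\ref{L.key} and let $r_x=e_x\wedge\neg p_x$. Then $p_x\wedge r_{x'}=0$ for all $x$ and $x'$ in $Z$. This is clear if $x=x'$, and otherwise the two elements converge to distinct points.

Consider the countable set $E=\{(n,b)\mid b\in B_n,\ b\neq 0\}$ and its subsets
\begin{align*}
P_x&=\{(n,p_x(n))\mid n\in\supp(p_x)\},\\
R_x&=\{(n,b)\in E\mid b\wedge r_x(n)\neq 0\},\\
E_n&=E\cap(\{n\}\times B_n).
\end{align*}
Each $P_x$ is infinite and has finite intersection with every $R_{x'}$ and every $E_n$. By Lemma~\ref{L.Solovay} there is $H\subseteq E$ that has infinite intersection with every $P_x$ and finite intersection with every $R_x$ and every $E_n$. Define $y\in D$ by the finite joins
\[
y(n)=\bigvee\{b\mid (n,b)\in H\}.
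\]
Then $y\wedge p_x\neq 0$ and $y\wedge r_x=0$ for all $x\in Z$. This contradicts Lemma~\ref{L.key}.

\eqref{card.3} Suppose that $\fb<\fc$. By Lemma~\ref{L.control}, one function $f$ controls $p_x$ for all $x$ in a set $Z$ of size $\fb^+$. Let $Y$ be the set of the sequences $(p_x(n))_n$, for $x\in Z$. It is a subset of size $\fb^+$ of the Polish space $\prod_n B_n$, and we claim that it is a $\lambda$-set.

Let $Q=\{x_l\mid l\in\bbN\}\subseteq Z$. For $s\in 2^{<\bbN}$, let $\rho(s)$ be the largest $l\leq|s|$ such that $s$ is not an initial segment of any of $x_0,\dots,x_{l-1}$. The sequence $\rho(x\rs m)$ is nondecreasing in $m$, and it is unbounded exactly when $x\notin Q$. Let
\[
y=\Bigl[\bigcup_m\{n\in I_m\mid\rho(\nu(n)\rs(m+1))>\rho(\nu(n)\rs m)\}\Bigr].
\]
For $x\in Z$, (C1) and (C2) show that $y\wedge p_x\neq 0$ if and only if $x\notin Q$. By \eqref{Eq.atom}, we have $x\notin Q$ if and only if $p_x(n)\leq y^+(n)$ for all but finitely many $n$. This is an $F_\sigma$ condition on the sequence $(p_x(n))_n$. The subset of $Y$ that corresponds to $Q$ is therefore relatively $G_\delta$.
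\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.models}]
The stable case is Theorem~\ref{T.positive}. For the unstable case we check that the conclusion of Theorem~\ref{T.cardinals} fails. Martin's Axiom implies $\fp=\fc$. We have $\fb<\fd$ in the Cohen and Miller models, $\fd<\fr$ in the random model, and $\fs<\fb$ in the Laver and Hechler models (see \cite[\S 11]{Blass}). In the Sacks model $\fb=\aleph_1<\fc$, and every perfectly meager set has cardinality at most $\aleph_1$ by \cite{MillerMapping}.
\end{proof}

\section{Matrix rings}\label{S.matrices}

We now prove Theorem~\ref{T.main}. Fix a countably infinite field $K$, and assume throughout this section that
\[
R=\prod_{n\geq 1}\Mat_n(K)/\Fin=N^\bbN/\cU
\]
for a countable ring $N$. In particular, $N\equiv R$.

The center of $R$ is $K^\bbN/\Fin$. The Boolean algebra $D$ of central idempotents of $R$ is therefore $\cP(\bbN)/\Fin$. It is also the ultrapower of the algebra of central idempotents of $N$. Hence \eqref{Eq.D} holds with $B_n=\{0,1\}$, and \S\ref{S.scales} and \S\ref{S.gap} apply.

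For a central $a\in R$ and any $t\in R$, let
\[
\varepsilon(a,t)=[\{n\mid a(n)\text{ is an eigenvalue of }t(n)\}]\in D.
\]
This is the least $e\in D$ such that $(t-a)(1-e)+e$ is invertible in $R$. The function $\varepsilon$ is thus definable without parameters, and we use the same symbol for the function defined in $N$ by the same formula. We also fix an injection $\#\colon 2^{<\bbN}\to K$.

In $R$, a matrix $t(n)$ has at most $n$ eigenvalues. In $N$, any finitely many central elements are eigenvalues of a single element. The next lemma exploits the difference, following \cite{Vive}. It is the only place where we use that $N$ is countable.

\begin{lemma}\label{L.slalom}
Let $Z$ be a set of regular uncountable cardinality $\theta\neq\kappa$, and let $b_x$, for $x\in Z$, be central elements of $R$. Then there is $t\in R$ such that $\varepsilon(b_x,t)=1$ for $\theta$ many $x\in Z$.
\end{lemma}

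\begin{proof}
Fix $l\in\bbN$. For any central $z_0,\dots,z_l$ in $R$ there is $t\in R$ with $\varepsilon(z_j,t)=1$ for all $j\leq l$, as one sees by using diagonal matrices in the coordinates $n>l$. This is a first-order sentence, and so it holds in $N$.

Enumerate the center of $N$ as $z_0,z_1,\dots$, and choose $t_l\in N$ such that $\varepsilon(z_j,t_l)=1$ for all $j\leq l$. For each $x$ there is $h_x\in\bbN^\bbN$ such that $b_x[k]=z_{h_x(k)}$ for $\cU$-many $k$. By Corollary~\ref{C.pigeonhole}, there is $h$ such that $h_x\leq^* h$ for $\theta$ many $x$. Define $t\in R$ by $t[k]=t_{h(k)}$. By \L o\'s's theorem, $\varepsilon(b_x,t)=1$ for all of these $x$.
\end{proof}

The atoms $p_{x,i}$ were defined in the ultraproduct, so there is no apparent reason why their representatives in the reduced product should depend on $x$ in a tame way. The ring structure lets us make the dependence continuous.

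\begin{lemma}\label{L.continuous}
Let $\theta\leq\fc$ be regular, uncountable, and different from $\kappa$. There are an admissible $i$, a set $Z\subseteq 2^\bbN$ of size $\theta$, and sets $P_x\subseteq\bbN$ for $x\in Z$ such that $p_{x,i}=[P_x]$ and
\begin{equation}\label{Eq.continuous}
x\rs n=x'\rs n\quad\text{implies}\quad(n\in P_x\Leftrightarrow n\in P_{x'}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell(n)=\lfloor\log_2 n\rfloor$. For $x\in 2^\bbN$ define a central element $a_x$ by $a_x(n)=\#(x\rs\ell(n))$. For $m\in\bbN$ define $t_m\in R$ as follows. If $\ell(n)\geq m$, let $t_m(n)$ be a diagonal matrix whose set of eigenvalues is
\[
\{\#s\mid s\in 2^{\ell(n)},\ s\rs m=\nu(n)\rs m\}.
\]
This is possible because the set is nonempty and has at most $n$ elements. The finitely many remaining coordinates do not matter.

For all $x$ and all $m\in\bbN$ we then have $\varepsilon(a_x,t_m)=u_{x\rs m}$. Extend the sequence $(t_m)$ to $(t_i)_{i\in\bbN^*}$. By overspill, for each $x$ the equality
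\[
\varepsilon(a_x,t_i)=p_{x,i}
\]
holds for all small enough infinite $i$. By Corollary~\ref{C.pigeonhole}, one admissible $i$ works for all $x$ in a set $Z$ of size $\theta$. Let $P_x$ be the set of all $n$ such that $a_x(n)$ is an eigenvalue of $t_i(n)$. Since $a_x(n)$ depends only on $x\rs\ell(n)$ and $\ell(n)\leq n$, we have \eqref{Eq.continuous}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
By Theorem~\ref{T.positive}, \eqref{main.1} implies \eqref{main.2}, and clearly \eqref{main.2} implies \eqref{main.3}. Suppose that \eqref{main.3} holds and that $\CH$ fails. Let $\theta=\aleph_2$ if $\kappa=\aleph_1$, and $\theta=\aleph_1$ otherwise. Then $\theta\leq\fc$ and $\theta\neq\kappa$.

Take $i$, $Z$, and $P_x$ as in Lemma~\ref{L.continuous}. Write $p_x=p_{x,i}$, and use the characteristic function of $P_x$ as its representing sequence. By Lemma~\ref{L.control} we can shrink $Z$, keeping its size, so that one function controls all $p_x$. Let $e_x=[E_x]$ be as in Lemma~\ref{L.key}. Shrinking $Z$ in the same way once more, we obtain a function $g$ that controls $(p_x,e_x)$ for all $x\in Z$. Write $J_m=[g(m),g(m+1))$.

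Define an increasing sequence by $m_0=0$ and $m_{l+1}=g(m_l+1)$. Apply Lemma~\ref{L.slalom} to the central elements given by
\[
b_x(n)=\#(x\rs m_{2n}).
\]
We obtain $t\in R$, an uncountable $S\subseteq Z$, and $n_0$ such that $b_x(n)$ is an eigenvalue of $t(n)$ for all $x\in S$ and all $n\geq n_0$. Let
\[
w_l=|\{x\rs m_l\mid x\in S\}|.
\]
This sequence is nondecreasing, and $w_{2n}\leq n$ for $n\geq n_0$ because $t(n)$ is an $n\times n$ matrix. It therefore cannot be eventually strictly increasing, and the set $L=\{l\mid w_l=w_{l+1}\}$ is infinite. If $l\in L$, then any two elements of $S$ that agree below $m_l$ also agree below $m_{l+1}$. Let
\[
Y=\bigcup_{l\in L}\ \bigcup_{x\in S}(P_x\cap J_{m_l}).
\]

Fix $x\in S$. By (C1) the set $Y\cap P_x$ is infinite. Suppose that $n\in Y\cap E_x$, and choose $l\in L$ and $x'\in S$ with $n\in P_{x'}\cap J_{m_l}$. By (C2), both $x$ and $x'$ agree with $\nu(n)$ below $m_l$. They therefore agree with each other below $m_{l+1}$. Since $n<g(m_l+1)=m_{l+1}$, \eqref{Eq.continuous} gives $n\in P_x$.

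We have shown that $0\neq[Y]\wedge e_x\leq p_x$ for every $x$ in the uncountable set $S$. This contradicts Lemma~\ref{L.key}.
\end{proof}

\section{The eventually different ideal}\label{S.ED}

Partition $\bbN$ into sets $\Delta_j$ with $|\Delta_j|=j+1$, and let
\[
\ED=\{X\subseteq\bbN\mid\sup\nolimits_j|X\cap\Delta_j|<\infty\}.
\]
This is an $F_\sigma$ ideal that includes $\Fin$, and its quotient is atomless. Brendle and Mej\'ia proved in $\ZFC$ that this quotient has an $(\aleph_0,\aleph_1)$-gap (\cite{BM}). The family used below is of the same kind as theirs.

\begin{proof}[Proof of Theorem~\ref{T.ED}]
One direction is Theorem~\ref{T.positive}. For the other, suppose that $M$ has unstable theory and is isomorphic to an ultraproduct. By Lemma~\ref{L.BA} we have \eqref{Eq.D} with $\cI=\ED$ and an index set $A\notin\ED$.

Choose distinct numbers $j(m,r)$, for $m\geq 1$ and $r\in\bbN$, such that $|A\cap\Delta_{j(m,r)}|\geq m2^r$. Then choose pairwise disjoint sets
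\[
A_{m,s}\subseteq A\cap\Delta_{j(m,|s|)}
\]
of size $m$, for $m\geq 1$ and $s\in 2^{<\bbN}$. For $m\geq 1$ and $x\in 2^\bbN$ let
\[
A_m=\bigcup_s A_{m,s},\qquad Y_x=\bigcup_{m,r}A_{m,x\rs r},\qquad c_m=[A_m].
\]
The set $Y_x\cap A_m$ has at most $m$ points in each $\Delta_j$, and so $[Y_x]\in c^\perp$.

We claim that every $y\in c^\perp$ lies above $[Y_x]$ for only countably many $x$. Let $Y=\supp(y)$. If $[Y_x]\leq y$, then for some $m$ the set $Y_x\setminus Y$ has fewer than $m$ points in each $\Delta_j$. For this $m$, the set $Y$ meets $A_{m,x\rs r}$ for every $r$. On the other hand, $Y\cap A_m\in\ED$, so the number of $s\in 2^r$ such that $Y$ meets $A_{m,s}$ is bounded independently of $r$. Each $m$ therefore serves only finitely many $x$, and the claim follows.

By the claim, $c^\perp$ has an unbounded subset of size $\aleph_1$, and each of its cofinal subsets has size at least $\fc$. Lemma~\ref{L.orthogonal} gives $\fc\leq\kappa\leq\aleph_1$.
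\end{proof}

\section{Concluding remarks}\label{S.concluding}

\subsection{Other reduced products}
The proof of Theorem~\ref{T.main} used the ring $R$ only through its center, its central idempotents, and the function $\varepsilon$. It did use that the ultrapower has a fixed countable factor $N$, in which one element can have arbitrarily many prescribed eigenvalues. If the factors may vary, then they can be products of finitely many matrix rings, and the proof of Lemma~\ref{L.slalom} breaks down. Theorem~\ref{T.cardinals} still applies in this situation.

\begin{question}
Suppose that $\prod_n\Mat_n(\mathbb Q)/\Fin$ is isomorphic to an ultraproduct of arbitrary rings. Does $\CH$ follow?
\end{question}

\subsection{The algebra $\cP(\bbN)/\Fin$}
The Mathias model is absent from Corollary~\ref{C.models}, since it satisfies the conclusion of Theorem~\ref{T.cardinals}. Nevertheless, in this model $\cP(\bbN)/\Fin$ is not an ultraproduct of countable Boolean algebras. Such an ultraproduct would be an ultrapower of the countable atomless Boolean algebra $C$. The free product of two copies of $C$ is isomorphic to $C$, and the rectangles are dense in it. Hence $\cP(\bbN)/\Fin$ would be forcing equivalent to its square. Shelah and Spinas proved that in the Mathias model these two forcing notions have different distributivity numbers (\cite{ShelahSpinas}).

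The central case of the question of Farah and Shelah remains open. By Theorem~\ref{T.cardinals}, a counterexample would have to live in a model of $\fp=\aleph_1$ and $\fs=\fb=\fd=\fr$.

\begin{question}
Suppose that $\cP(\bbN)/\Fin$ is isomorphic to an ultrapower of the countable atomless Boolean algebra. Does $\CH$ follow? Does it at least follow that $\fd=\aleph_1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bell}
M.~G. Bell, \emph{On the combinatorial principle $P(\fc)$}, Fund. Math. \textbf{114} (1981), 149--157.

\bibitem{Birkhoff}
G.~Birkhoff, \emph{Lattice theory}, third ed., Amer. Math. Soc. Colloq. Publ., vol.~25, 1967.

\bibitem{Blass}
A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of set theory, Springer, 2010, pp.~395--489.

\bibitem{BM}
J.~Brendle and D.~A. Mej\'ia, \emph{Rothberger gaps in fragmented ideals}, Fund. Math. \textbf{227} (2014), 35--68.

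\bibitem{Canjar}
M.~Canjar, \emph{Countable ultraproducts without CH}, Ann. Pure Appl. Logic \textbf{37} (1988), 1--79.

\bibitem{DFV}
B.~De~Bondt, I.~Farah, and A.~Vignati, \emph{Saturation of reduced products}, arXiv:2401.12539.

\bibitem{FarahI}
I.~Farah, \emph{Between reduced powers and ultrapowers}, J. Eur. Math. Soc. \textbf{25} (2023), 4369--4394.

\bibitem{FHS}
I.~Farah, B.~Hart, and D.~Sherman, \emph{Model theory of operator algebras II: Model theory}, Israel J. Math. \textbf{201} (2014), 477--505.

\bibitem{FSdichotomy}
I.~Farah and S.~Shelah, \emph{A dichotomy for the number of ultrapowers}, J. Math. Log. \textbf{10} (2010), 45--81.

\bibitem{FSII}
I.~Farah and S.~Shelah, \emph{Between reduced powers and ultrapowers, II}, Trans. Amer. Math. Soc. \textbf{375} (2022), 9007--9034.

\bibitem{GS}
M.~Golshani and S.~Shelah, \emph{The Keisler--Shelah isomorphism theorem and the continuum hypothesis}, arXiv:2108.03977.

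\bibitem{Goto}
T.~Goto, \emph{Keisler's theorem and cardinal invariants}, arXiv:2109.04438.

\bibitem{JonssonOlin}
B.~J\'onsson and P.~Olin, \emph{Almost direct products and saturation}, Compositio Math. \textbf{20} (1968), 125--132.

\bibitem{Kunen}
K.~Kunen, \emph{Set theory: An introduction to independence proofs}, North-Holland, 1980.

\bibitem{MillerMapping}
A.~W. Miller, \emph{Mapping a set of reals onto the reals}, J. Symbolic Logic \textbf{48} (1983), 575--584.

\bibitem{MillerSpecial}
A.~W. Miller, \emph{Special subsets of the real line}, Handbook of set-theoretic topology, North-Holland, 1984, pp.~201--233.

\bibitem{Palyutin}
E.~A. Palyutin, \emph{Categorical Horn classes I}, Algebra Logika \textbf{19} (1980), 582--614.

\bibitem{Vive}
S.~Shelah, \emph{Vive la diff\'erence I: Nonisomorphism of ultrapowers of countable models}, Set theory of the continuum, Springer, 1992, pp.~357--405.

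\bibitem{ShelahSpinas}
S.~Shelah and O.~Spinas, \emph{The distributivity numbers of $\cP(\omega)/\mathrm{fin}$ and its square}, Trans. Amer. Math. Soc. \textbf{352} (2000), 2023--2047.

\bibitem{Todorcevic}
S.~Todor\v cevi\'c, \emph{Analytic gaps}, Fund. Math. \textbf{150} (1996), 55--66.

\end{thebibliography}
\end{document}
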